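\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcounter{zlist}
\newenvironment{zlist}{\begin{list}{{\rm(\arabic{zlist})}}{
\usecounter{zlist}\leftmargin2.5em\labelwidth2em\labelsep0.5em
\topsep0.6ex\itemsep0.3ex\parsep0.3ex}}{\end{list}}
\newcounter{blist}
\newenvironment{blist}{\begin{list}{{\rm(\alph{blist})}}{
\usecounter{blist}\leftmargin2.5em\labelwidth2em\labelsep0.5em
\topsep0.6ex\itemsep0.3ex\parsep0.3ex}}{\end{list}}

\swapnumbers
\newtheorem{thm}{}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Hop}{\mathbb{A}^H_H}
\newcommand{\wH}{\widehat{H}}
\newcommand{\wh}{\widehat{h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\z}{\cdot}
\newcommand{\ot}{\otimes}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\LRa}{\Leftrightarrow}

\begin{document}

\title{Antipodes and Hopf modules on categories}
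\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mesablishvili and Wisbauer proved that a bimonad $H$ on a category $\A$
has an antipode if and only if the comparison functor from $\A$ to the
category of Hopf modules is an equivalence. At first they needed limits or
colimits preserved by $H$, later only the splitting of idempotents. We give
a short, self-contained proof of the stronger form. An antipode exists
precisely when the operator $f\mapsto h\z H(f)\z\theta$ is bijective on the
morphisms from any comodule $(c,\theta)$ to any module $(a,h)$. Solving one
equation for this operator and cancelling the operator twice shows that
every Hopf module is free. No comonadicity theorem, Galois functor or
braiding is involved.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hopf modules are among the basic tools in the study of Hopf algebras. The
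{\em Fundamental Theorem} of Larson and Sweedler (\cite{LS},
\cite[Theorem 4.1.1]{Sw}) says that each of them is free on its
coinvariants. The classical proof uses the antipode to project a Hopf module
onto its coinvariants. Bespalov and Drabant \cite{BeDr} carried this argument
over to braided monoidal categories in which idempotents split.

In \cite{MW1}, Mesablishvili and Wisbauer dispensed with the tensor product.
Their {\em bimonads} live on an arbitrary category $\A$, and the monad and
comonad structures of such a functor $H$ are tied together by a mixed
distributive law. The Fundamental Theorem \cite[5.6]{MW1} assumes that $\A$
has limits or colimits and that $H$ preserves them. It asserts that the
existence of an antipode, the invertibility of either of two canonical maps
$\gamma,\gamma':HH\to HH$, and the comparison functor $K:\A\to\Hop$ being an
equivalence all amount to the same. Later the same authors showed that it
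suffices for idempotents to split in $\A$ \cite[2.1]{MW3}.

The latter proof is the simplest we know of in this generality. It rests on
three results. The first recognises certain lifted functors as equivalences
when the underlying functor is Galois and comonadic
(\cite[Theorem 2.7]{GT}, \cite[Theorem 4.4]{M}; see \cite[4.2]{MW2}). The
second is a comonadicity criterion from \cite{Me}, and the third,
\cite[Lemma 2.19]{BLV}, reduces the Galois condition to free modules. A
direct argument with the classical projection is given in \cite[6.11]{MW1},
but only when the distributive law comes from a local prebraiding compatible
with the antipode. It uses that the antipode reverses the (co)product, a
statement which cannot even be formulated for a general bimonad.

The aim of this note is to give a direct proof for all bimonads. From
category theory it takes only the universal properties of free modules and
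cofree comodules and the Yoneda lemma. Section 2 fixes the notation and
describes the morphisms out of a free Hopf module. In Section 3 we attach to
a comodule $(c,\theta)$ and a module $(a,h)$ the operator
$$\Phi:\A(c,a)\to\A(c,a),\qquad f\mapsto h\z H(f)\z\theta ,$$
and observe that an antipode exists if and only if all these operators are
bijective. The Fundamental Theorem follows in Section 4 (see \ref{main}).
The projection $q$ of a Hopf module is {\em defined} by $\Phi(q)=1$, and each
of the two identities on which the theorem depends is proved by applying
$\Phi$ to both sides.

The statement of the theorem is that of \cite{MW1,MW3}, and the projection
and the isomorphism we obtain are the classical ones. That convolution
invertibility can replace the reversal of the coproduct is known for
{\em cleft} extensions of algebras: see Doi and Takeuchi \cite{DT} and,
closest to our argument, Brzezi\'nski \cite[Proposition 2.3]{Brz} and
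Caenepeel, Vercruysse and Wang \cite[Theorem 4.5]{CVW}, who treat an algebra
entwined with a coalgebra. The link between $\gamma$ and convolution is also
classical (e.g.\ \cite[15.2]{BW}), as is testing an equivalence on cofree
objects (e.g.\ \cite[Section 2]{CVW}). Our contribution is to express these
ideas through the single operator $\Phi$, which makes sense on any category
and reduces the proof to the few computations below.

\section{Bimonads}

Throughout, $H$ is an endofunctor of a category $\A$ with a monad structure
$(H,m,e)$ and a comonad structure $(H,\delta,\ve)$.

\begin{thm}\label{mod}{\bf Modules and comodules.} \em
{\em Modules} $(a,h:H(a)\to a)$ and {\em comodules} $(c,\theta:c\to H(c))$
are meant in the sense of Eilenberg and Moore. Their morphisms are called
{\em linear} and {\em colinear}. The universal properties of free modules and
cofree comodules are the bijections
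\begin{align}
\A(b,a)&\to\{\text{linear }(H(b),m_b)\to(a,h)\},
   & x&\mapsto h\z H(x),\label{free}\\
\A(c,a)&\to\{\text{colinear }(c,\theta)\to(H(a),\delta_a)\},
   & f&\mapsto H(f)\z\theta,\label{cofree}
\end{align}
whose inverses are composition with $e_b$ and with $\ve_a$, respectively. In
particular, each module $(a,h)$ gives a colinear endomorphism of
$(H(a),\delta_a)$,
$$g_h=H(h)\z\delta_a .$$
\end{thm}

\begin{thm}\label{bim}{\bf Bimonads and Hopf modules.} \em
Following \cite[4.1]{MW1}, $\bH=(H,m,e,\delta,\ve,\lambda)$ is a
{\em bimonad} if the natural transformation $\lambda:HH\to HH$ is a mixed
distributive law, that is,
\begin{align}
\lambda\z eH&=He, & \lambda\z mH&=Hm\z\lambda H\z H\lambda,\label{ent1}\\
\ve H\z\lambda&=H\ve, & \delta H\z\lambda&=H\lambda\z\lambda H\z H\delta,
\label{ent2}
\end{align}
and if moreover $\ve\z e=1$, $\ \ve\z m=\ve\z H\ve$, and
\begin{equation}\label{comp}
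\delta\z e=eH\z e,\qquad \delta\z m=Hm\z\lambda H\z H\delta .
\end{equation}
For a module $(a,h)$ put $\wh=H(h)\z\lambda_a$. A {\em Hopf module} is a
triple $(a,h,\theta)$, with $(a,h)$ a module and $(a,\theta)$ a comodule,
such that
\begin{equation}\label{hopf}
\theta\z h=\wh\z H(\theta).
\end{equation}
With the morphisms that are both linear and colinear, the Hopf modules form
a category $\Hop$. By (\ref{comp}) there is the {\em comparison functor}
$$K:\A\to\Hop,\qquad a\mapsto (H(a),m_a,\delta_a),\quad y\mapsto H(y).$$
\end{thm}

For the rest of this section let $\bH$ be a bimonad. We first recall the
usual lifting of the comonad to modules.

\begin{thm}\label{lift}{\bf Lifting.}
For any module $(a,h)$, the triple $\wH(a,h)=(H(a),\wh,\delta_a)$ is a Hopf
module, and
\begin{equation}\label{he}
\wh\z H(e_a)=g_h .
\end{equation}
\end{thm}

\begin{proof}
By (\ref{ent1}), (\ref{ent2}) and naturality,
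\begin{align*}
\wh\z e_{H(a)}&=H(h\z e_a)=1,\\
\wh\z m_{H(a)}&=H(h)\z HH(h)\z\lambda_{H(a)}\z H(\lambda_a)=\wh\z H(\wh),\\
\delta_a\z\wh&=HH(h)\z\delta_{H(a)}\z\lambda_a
   =H(\wh)\z\lambda_{H(a)}\z H(\delta_a).
\end{align*}
Since $\delta\z e=eH\z e=He\z e$, we get from (\ref{comp})
$$\delta=\delta\z m\z He=Hm\z\lambda H\z HHe\z He
        =Hm\z HHe\z\lambda\z He=\lambda\z He ,$$
and composing with $H(h)$ gives (\ref{he}).
\end{proof}

Thus (\ref{hopf}) says that $\theta:(a,h)\to(H(a),\wh)$ is linear. We call a
morphism $x:b\to a$ into a Hopf module $(a,h,\theta)$ {\em coinvariant} if
$\theta\z x=e_a\z x$.

\begin{thm}\label{coinv}{\bf Coinvariants.}
Let $b$ be an object of $\A$.
\begin{zlist}
\item For a Hopf module $(a,h,\theta)$, the map $x\mapsto h\z H(x)$ is a
bijection from the coinvariant morphisms $b\to a$ to the morphisms
$K(b)\to(a,h,\theta)$ in $\Hop$.
\item $K$ is fully faithful.
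\item For a module $(a,h)$, the map $y\mapsto g_h\z H(y)$ is a bijection from
$\A(b,a)$ to $\Hop(K(b),\wH(a,h))$.
\end{zlist}
\end{thm}

\begin{proof}
(1) By (\ref{free}) we only have to see that $\alpha=h\z H(x)$ is colinear if
and only if $x$ is coinvariant. If $x$ is coinvariant, (\ref{hopf}) and
(\ref{he}) give
$$\theta\z\alpha=\wh\z H(e_a\z x)=H(h)\z\delta_a\z H(x)=H(\alpha)\z\delta_b .$$
If $\alpha$ is colinear, then $x=\alpha\z e_b$ satisfies
$\theta\z x=H(\alpha)\z\delta_b\z e_b=H(\alpha)\z e_{H(b)}\z e_b=e_a\z x$.

(2), (3) Both $K(a)$ and $\wH(a,h)$ have the coaction $\delta_a$. Applying
$H(\ve_a)$ to $\delta_a\z x=e_{H(a)}\z x$ gives $x=e_a\z\ve_a\z x$.
Conversely, $e_a\z y$ is coinvariant for any $y:b\to a$ by (\ref{comp}), and
it determines $y$ because $\ve\z e=1$. Now apply (1), noting that
$m_a\z H(e_a\z y)=H(y)$ and $\wh\z H(e_a\z y)=g_h\z H(y)$.
\end{proof}

\section{Convolution and antipode}

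This section uses only the monad and comonad structures of $H$, and no
compatibility between them.

\begin{thm}\label{conv}{\bf Convolution operators.} \em
The {\em convolution} of natural transformations $u,v:H\to H$ is
$u*v=m\z uH\z Hv\z\delta$. An {\em antipode} is a natural transformation
$S:H\to H$ with $S*1_H=e\z\ve=1_H*S$.

Given a comodule $(c,\theta)$ and a module $(a,h)$, define operators on
$\A(c,a)$ by
$$\Phi_u(f)=h\z u_a\z H(f)\z\theta,\qquad
  \Phi(f)=\Phi_{1_H}(f)=h\z H(f)\z\theta .$$
They satisfy the rules
\begin{gather}
\Phi_u\Phi_v=\Phi_{u*v},\qquad \Phi_{e\z\ve}={\rm id},\label{R1}\\
\Phi(l\z f\z k)=l\z\Phi(f)\z k\qquad
   \text{for $l$ linear and $k$ colinear},\label{R2}\\
g_h\z H(f)\z\theta=H(\Phi(f))\z\theta .\label{R3}
\end{gather}
Indeed, (\ref{R2}) and the second part of (\ref{R1}) are immediate from the
definitions. The other two follow from
$HH(f)\z H(\theta)\z\theta=\delta_a\z H(f)\z\theta$. Composing this equality
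with $H(h)$ gives (\ref{R3}), and composing it with
$h\z u_a\z H(h)\z H(v_a)=h\z m_a\z u_{H(a)}\z H(v_a)$ gives
$\Phi_u(\Phi_v(f))=\Phi_{u*v}(f)$.
\end{thm}

\begin{thm}\label{anti}{\bf Existence of an antipode.}
The following are equivalent:
\begin{blist}
\item there is an antipode;
\item $\gamma=Hm\z\delta H:HH\to HH$ is an isomorphism;
\item $\gamma'=mH\z H\delta:HH\to HH$ is an isomorphism;
\item $\Phi$ is bijective on $\A(c,a)$ for every comodule $(c,\theta)$ and
every module $(a,h)$.
\end{blist}
\end{thm}

\begin{proof}
By (\ref{R3}), the bijection (\ref{cofree}) turns $\Phi$ into composition
with $g_h$. Hence, by the Yoneda lemma in the category of comodules,
\begin{equation}\label{yon}
g_h\text{ is invertible}\iff
\Phi\text{ is bijective on }\A(c,a)\text{ for all comodules }(c,\theta).
\end{equation}

(a)$\Ra$(d) By (\ref{R1}), $\Phi_S$ is inverse to $\Phi$.

(d)$\Ra$(b) This follows from (\ref{yon}), since $\gamma_b=g_{m_b}$ for every
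object $b$.

(b)$\Ra$(a) By (\ref{yon}), $\Phi$ is bijective on the morphisms from any
$(H(a),\delta_a)$ to any $(H(b),m_b)$. Define $S_a:H(a)\to H(a)$ by
$\Phi(S_a)=e_a\z\ve_a$. For $y:a\to b$, the morphism $H(y)$ is linear and
colinear, so (\ref{R2}) gives
$$\Phi(H(y)\z S_a)=e_b\z y\z\ve_a=\Phi(S_b\z H(y)).$$
Thus $S$ is natural, and its definition reads $1_H*S=e\z\ve$. Finally,
$(S*1_H)_a=\Phi_S(1_{H(a)})$, so by (\ref{R1})
$$\Phi((S*1_H)_a)=1_{H(a)}=\Phi(e_a\z\ve_a),$$
whence $S*1_H=e\z\ve$.

(a)$\LRa$(c) Passing to $\A^{\rm op}$ interchanges the monad with the comonad
and $\gamma$ with $\gamma'$, and leaves the antipode equations unchanged. So
this is (a)$\LRa$(b) for $\A^{\rm op}$.
\end{proof}

\section{The Fundamental Theorem}

The category $\A$ is {\em Cauchy complete} if every idempotent $q$ factors as
$q=i\z p$ with $p\z i=1$. This is the case if $\A$ has limits or colimits:
take for $i$ the equaliser, or for $p$ the coequaliser, of $q$ and $1$.
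Therefore the next theorem contains \cite[5.6]{MW1}, and it requires no
preservation property of $H$.

\begin{thm}\label{main}{\bf Fundamental Theorem.}
For a bimonad $\bH$ on a Cauchy complete category $\A$, the following are
equivalent:
\begin{blist}
\item $\bH$ has an antipode;
\item $\gamma=Hm\z\delta H$ is an isomorphism;
\item $\gamma'=mH\z H\delta$ is an isomorphism;
\item $K:\A\to\Hop$ is an equivalence of categories.
\end{blist}
\end{thm}

\begin{proof}
(a)$\LRa$(b)$\LRa$(c) is part of \ref{anti}.
\smallskip

(a)$\Ra$(d) As $K$ is fully faithful, we have to show that every Hopf module
$(a,h,\theta)$ is isomorphic to some $K(b)$. All operators $\Phi$ are
bijective by \ref{anti}. Let $q:a\to a$ be the solution of
$$\Phi(q)=h\z H(q)\z\theta=1_a .$$
Regard $\theta\z q$ and $e_a\z q$ as morphisms from the comodule $(a,\theta)$
to the module $(H(a),\wh)$. Linearity of $\theta$, together with (\ref{R2}),
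(\ref{he}) and (\ref{R3}), gives
$$\Phi(\theta\z q)=\theta\z\Phi(q)=\theta,\qquad
  \Phi(e_a\z q)=g_h\z H(q)\z\theta=H(\Phi(q))\z\theta=\theta .$$
Cancelling $\Phi$, we find that $q$ is coinvariant. Consequently it is
idempotent:
$$q=h\z H(q)\z\theta\z q=h\z H(q)\z e_a\z q=q\z q .$$
Write $q=i\z p$ with $i:b\to a$ and $p\z i=1_b$. Then $i=q\z i$ is
coinvariant, so by \ref{coinv}(1)
$$\alpha=h\z H(i):K(b)\to(a,h,\theta)$$
is a morphism of Hopf modules. Regard $q\z\alpha$ and $i\z\ve_b$ as morphisms
from the comodule $(H(b),\delta_b)$ to the module $(a,h)$. Since $\alpha$ is
colinear,
$$\Phi(q\z\alpha)=\Phi(q)\z\alpha=\alpha,\qquad
  \Phi(i\z\ve_b)=h\z H(i)\z H(\ve_b)\z\delta_b=\alpha .$$
Cancelling $\Phi$ again, we get $q\z\alpha=i\z\ve_b$, and so
$p\z\alpha=\ve_b$. Now $\beta=H(p)\z\theta$ satisfies
$$\alpha\z\beta=h\z H(q)\z\theta=1,\qquad
  \beta\z\alpha=H(p\z\alpha)\z\delta_b=H(\ve_b)\z\delta_b=1 .$$
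Thus $\alpha$ is invertible in $\A$, and hence in $\Hop$.
\smallskip

(d)$\Ra$(b) Let $(a,h)$ be a module. By \ref{coinv}(2) and (3), $g_h$ is a
morphism $K(a)\to\wH(a,h)$ of Hopf modules, and composition with it is a
bijection
\begin{equation}\label{test}
\Hop(X,K(a))\to\Hop(X,\wH(a,h))
\end{equation}
whenever $X=K(b)$. By (d) every Hopf module is of this form up to
isomorphism, so $g_h$ is invertible by the Yoneda lemma. In particular, each
$\gamma_b=g_{m_b}$ is invertible.
\end{proof}

The proof also shows what remains true when idempotents need not split.

\begin{thm}\label{retract}{\bf Arbitrary categories.}
A bimonad on any category has an antipode if and only if every Hopf module is
a retract in $\Hop$ of some $K(b)$.
\end{thm}

\begin{proof}
Suppose there is an antipode, and let $(a,h,\theta)$ and $q$ be as above. The
proof that $q$ is a coinvariant idempotent used no splitting. So
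$h\z H(q):K(a)\to(a,h,\theta)$ is a morphism in $\Hop$. By (\ref{yon}) and
(\ref{R3}), $H(q)\z\theta=g_h^{-1}\z\theta$, and this is a composite
$(a,h,\theta)\to\wH(a,h)\to K(a)$ in $\Hop$. It is a section of $h\z H(q)$,
because $h\z H(q)\z H(q)\z\theta=\Phi(q)=1$.

Conversely, bijectivity of (\ref{test}) passes from $X$ to its retracts. So
$\gamma$ is invertible as before, and \ref{anti} applies.
\end{proof}

\begin{thm}\label{ex}{\bf Free modules over a Dedekind domain.} \em
Cauchy completeness cannot simply be omitted from \ref{main}. Let
$R=\mathbb{Z}[\sqrt{-5}]$ and $P=(2,1+\sqrt{-5})$. The ideal $P$ is not free,
whereas $P\oplus P\simeq R\oplus P^2\simeq R\oplus R$. Let $\A$ be the
category of finitely generated free $R$-modules and $B$ the group algebra
over $R$ of the group of order two. Then $H=B\ot_R-$ is a bimonad on $\A$
with an antipode, where $\lambda(s\ot t\ot v)=st\ot s\ot v$ for group
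elements $s,t$. The Hopf module $B\ot_RP$ is free over $R$, so it belongs to
$\Hop$. Its $R$-module of coinvariant elements is isomorphic to $P$, and
hence it is not isomorphic to any $K(b)$.
\end{thm}

\end{document}
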